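\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.2cm,right=2.2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}

\begin{document}
\title[Blow-up for the nearly critical Hartree equation]
{A short proof of single-point blow-up for the nearly critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we revisit the positive solutions of
\[
-\Delta u=(|x|^{-\mu}\ast u^{p-\e})u^{p-1-\e}\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,\qquad p=\tfrac{2n-\mu}{n-2},
\]
whose energy is asymptotically minimal as $\e\to0$. For $n=3,4,5$ and $\mu=n-2$, Cingolani, Yang and Zhao showed that they concentrate at one interior point, which is critical for the Robin function. We give a short proof, valid for all $n\geq3$ and $0<\mu<\min\{n,4\}$, in which the solution is never rescaled or compared with a bubble. The solution is divided by the integral of the nonlinearity, and one global identity then both excludes the boundary and locates the point. We also recover the blow-up rates and the fact that exact minimizers concentrate at a maximum of the Robin function.
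\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
The subject of this paper is the nonlocal Dirichlet problem
\begin{equation}\label{P}
\left\lbrace
\begin{aligned}
&-\Delta u=(|x|^{-\mu}\ast u^{p-\e})u^{p-1-\e}&&\mbox{in }\Omega,\\
&u>0&&\mbox{in }\Omega,\\
&u=0&&\mbox{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
posed on a smooth bounded domain $\Omega\subset\R^n$, $n\geq3$, with $p=\frac{2n-\mu}{n-2}$ and small $\e>0$. Its local model is $-\Delta u=u^{\frac{n+2}{n-2}-\e}$. For that equation, blow-up in a ball was described by Atkinson and Peletier \cite{AP} and by Brezis and Peletier \cite{BP}. In general domains, Han \cite{Han} and Rey \cite{Rey} showed that almost minimizing solutions concentrate at a critical point of the Robin function. Wei \cite{Wei} showed that minimizers select a global extremum.

For \eqref{P} with $0<\mu<\min\{n,4\}$, Chen and Wang \cite{CW} followed Rey's approach, which expands the solution around a projected bubble. They proved that if the energy of one bubble concentrates at a point, then this point is an interior critical point of the Robin function. Cingolani, Yang and Zhao \cite{CYZ} followed Han's approach for $n=3,4,5$ and $\mu=n-2$, and obtained the concentration, its location and its rate. They rescale the solution, invoke the classification of entire solutions, and bound the solution by a bubble through a Kelvin transform. They then exclude the boundary by expanding the solution and its gradient on shrinking spheres and inserting the result in a local Pohozaev identity. A later fractional version \cite{BCYZ} treats the boundary by moving planes. Our purpose is to prove the main theorem of \cite{CYZ} without any of these steps.

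To state it, we need some constants. Let $2^*=\frac{2n}{n-2}$, and let $S$ and $C_{n,\mu}$ be the best constants in the Sobolev and Hardy--Littlewood--Sobolev inequalities on $\R^n$,
\begin{equation}\label{ineq}
S\|g\|_{2^*}^2\leq\|\nabla g\|_2^2,\qquad
\big\||x|^{-\mu}\ast g\big\|_{2n/\mu}\leq C_{n,\mu}\|g\|_{2^*/p}.
\end{equation}
We put
\[
C_{HLS}=S\,C_{n,\mu}^{-1/p},\qquad E=C_{HLS}^{\frac{p}{p-1}},\qquad
D_\e(g)=\iint\frac{|g(x)|^{p-\e}|g(y)|^{p-\e}}{|x-y|^{\mu}}\,dxdy,\qquad
Q_\e(g)=\frac{\|\nabla g\|_2^2}{D_\e(g)^{\frac1{p-\e}}}.
\]
Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, and let $\omega_n=|\mathbb S^{n-1}|$. With the sign convention of \cite{CYZ}, the regular part of $G$ and the Robin function are
\[
H(x,y)=G(x,y)-\frac{1}{(n-2)\omega_n|x-y|^{n-2}},\qquad \phi(x)=H(x,x)<0.
\]

\begin{thm}\label{main}
Let $n\geq3$ and $0<\mu<\min\{n,4\}$, and let $u_\e$ be solutions of \eqref{P} with
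\begin{equation}\label{min}
Q_\e(u_\e)\to C_{HLS}\quad\mbox{as }\e\to0.
\end{equation}
Then every sequence $\e\to0$ has a subsequence along which the following hold for some $x_0\in\Omega$.
\begin{itemize}
\item[$(a)$] $u_\e\to0$ in $C^1_{loc}(\overline\Omega\setminus\{x_0\})$, and $|\nabla u_\e|^2\rightharpoonup E\,\delta_{x_0}$ as measures on $\overline\Omega$.
\item[$(b)$] $\nabla\phi(x_0)=0$.
\end{itemize}
\end{thm}

For $n=3,4,5$ and $\mu=n-2$ we have $E=C_{HLS}^{(n+2)/4}$, and this is \cite[Theorem 1.1]{CYZ}. The next two results are supplements and play no part in its proof. The first gives the blow-up rates.

\begin{thm}\label{rates}
In the setting of Theorem \ref{main}, let
\[
A=(n-2)\omega_n\left[\frac{n(n-2)\,\Gamma(n-\frac\mu2)}{\pi^{n/2}\,\Gamma(\frac{n-\mu}{2})}\right]^{\frac1{p-1}}.
\]
Then $\e\|u_\e\|_\infty^2\to pA^2|\phi(x_0)|/E$ and, in $C^1_{loc}(\overline\Omega\setminus\{x_0\})$,
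\[
\|u_\e\|_\infty u_\e\to A\,G(\cdot,x_0),\qquad
\frac{u_\e}{\sqrt\e}\to\sqrt{\frac{E}{p|\phi(x_0)|}}\;G(\cdot,x_0).
\]
\end{thm}

The second identifies the critical point selected by least energy solutions.

\begin{thm}\label{max}
In the setting of Theorem \ref{main}, suppose that each $u_\e$ minimizes $Q_\e$ on $H_0^1(\Omega)\setminus\{0\}$. Then $\phi(x_0)=\max_\Omega\phi$.
\end{thm}

The proof of Theorem \ref{main} treats \eqref{P} as a linear equation $-\Delta u=Vu$. Condition \eqref{min} gives $\|V\|_{n/2}\leq S+o(1)$, which forces $V^{n/2}$ to concentrate at one point $x_0\in\overline\Omega$. We then normalize $u$ by its mass $m=\int_\Omega Vu$ rather than by its maximum. One weighted estimate shows that $w=u/m$ tends to $G(\cdot,x_0)$ away from $x_0$, the limit being zero if $x_0\in\partial\Omega$. Finally,
\[
\int_{\partial\Omega}\partial_\nu w=-1,\qquad \int_{\partial\Omega}(\partial_\nu w)^2\,\nu=0.
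\]
These relations prevent the flux from gathering at a boundary point, and the second one becomes $\nabla\phi(x_0)=0$ in the limit. The size of $m$ is never needed, which is why no information on the profile is needed either.

Several ingredients have a history. Lemma \ref{conc} is a form of Lions' concentration principle \cite{Lions}, proved here directly from the equation. Absorbing a potential that is small in $L^{n/2}$ goes back to Brezis and Kato \cite{BK}; see \cite{CLO} for its use in integral equations. Division by the mass is customary in the plane, as in Ren and Wei \cite{RW}, and a Pohozaev identity is played against the total flux in \cite{CLMP}. Besides \cite{CYZ}, Pohozaev identities serve to exclude boundary blow-up in \cite{RoW,Choi}. The identities in Lemma \ref{poh} are known, and the final passage to $\nabla\phi(x_0)=0$ is that of \cite{BP,Han}. The proof of Theorem \ref{max} translates the source term, as Turkington \cite{T} does for vortices. Our contribution is to combine these ideas, through Lemma \ref{green} and the flux argument of Section \ref{s:main}, so that the blow-up analysis becomes unnecessary.

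\begin{Rem}
Theorem \ref{rates} corresponds to \cite[Theorems 1.2 and 1.3]{CYZ}. The number $A$ takes the place of the constant written there as $\widetilde\alpha_n\|W\|_{2^*-1}^{2^*-1}$; we compute it from the entire solution of height one. The coefficient in the last limit is forced by the other two limits, and it does not contain the factor $\sqrt{\widetilde\alpha_n}$ printed in \cite{CYZ}.

Theorem \ref{max} corresponds to \cite[Theorem 1.4]{CYZ}. That result is stated under \eqref{min} alone, but its proof uses exact minimality, which we have made a hypothesis. We do not treat the second order expansion or the Brezis--Nirenberg problem \cite[Theorems 1.5 and 1.7]{CYZ}.
\end{Rem}

\subsection{Structure of the paper}
Section \ref{s:conc} produces the concentration point, and Section \ref{s:est} contains the estimate away from it and the boundary identities. Theorem \ref{main} is proved in Section \ref{s:main}, and Theorems \ref{rates} and \ref{max} in Section \ref{s:supp}. The appendix lists the textbook facts that we use.

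\subsection{Notations}
Solutions are taken in $C^2(\overline\Omega)$ and extended by zero. Weak solutions in $H^1_0(\Omega)$ have this regularity by \cite{BK} and elliptic estimates, and no uniformity in $\e$ is needed here. We usually drop the index $\e$ and write
\[
q=p-\e,\qquad K=|x|^{-\mu}\ast u^q,\qquad V=Ku^{q-2},\qquad f=Vu,\qquad m=\int_\Omega f>0,
\]
so that $-\Delta u=f$ in $\Omega$. Since $\mu<4$ we have $2<p<2^*$, and we take $\e$ so small that $q>2$. Testing \eqref{P} with $u$ and using \eqref{min} gives
\begin{equation}\label{energy}
E_\e:=\|\nabla u\|_2^2=D_\e(u)=Q_\e(u)^{\frac q{q-1}}\to E.
\end{equation}
The outer unit normal is $\nu$. Once $x_0$ is chosen, $B_r=B(x_0,r)$ and $\Omega_r=\Omega\setminus\overline{B_r}$. Constants $C$ may depend on fixed radii and exponents, but not on $\e$.

\section{Concentration at a single point}\label{s:conc}

In this section we find $x_0$, without yet knowing that it is interior.

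\begin{lem}\label{conc}
We have $\limsup\|V\|_{n/2}\leq S$. Along a subsequence, $m\to0$ and there is $x_0\in\overline\Omega$ such that
\[
|\nabla u|^2\rightharpoonup E\,\delta_{x_0},\qquad \|V\|_{L^{n/2}(\Omega_r)}\to0\quad\mbox{for every }r>0.
\]
\end{lem}

\begin{proof}
Since $\frac2n=\frac\mu{2n}+\frac{p-2}{2^*}$, H\"older's inequality and \eqref{ineq} give
\[
\|V\|_{n/2}\leq C_{n,\mu}\|u^q\|_{2^*/p}\|u^{q-2}\|_{2^*/(p-2)}
\leq C_{n,\mu}|\Omega|^{2\e/2^*}(E_\e/S)^{q-1}\to C_{n,\mu}(E/S)^{p-1}=S.
\]
Pass to a subsequence such that $u\rightharpoonup u_0$ in $H_0^1(\Omega)$, $V\rightharpoonup V_0$ in $L^{n/2}(\Omega)$, and $V^{n/2}\rightharpoonup\sigma$ as measures on $\overline\Omega$. Then $\|V_0\|_{n/2}\leq S$ and $\sigma(\overline\Omega)\leq S^{n/2}$. By Rellich's theorem, $u\to u_0$ in $L^2$ and in $L^{n/(n-2)}$. Hence $-\Delta u_0=V_0u_0$, and
\[
\|\nabla u_0\|_2^2=\int_\Omega V_0u_0^2\leq S\|u_0\|_{2^*}^2.
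\]
As $S$ is not attained in a bounded domain, $u_0=0$. In particular $m\leq\|V\|_{n/2}\|u\|_{n/(n-2)}\to0$.

Let $x\in\overline\Omega$ satisfy $\sigma(\{x\})<S^{n/2}$. There are a ball $B$ centered at $x$ and $\theta<1$ such that $\|V\|_{L^{n/2}(B)}\leq\theta S$ for small $\e$. Take $\eta\in C_c^\infty(B)$ equal to $1$ near $x$. Testing the equation with $\eta^2u$, we find
\[
\|\nabla(\eta u)\|_2^2=\int_\Omega V(\eta u)^2+\int_\Omega|\nabla\eta|^2u^2\leq\theta\|\nabla(\eta u)\|_2^2+o(1).
\]
Thus $\nabla u\to0$ in $L^2$ near $x$. By \eqref{energy} and compactness, this cannot happen at every point of $\overline\Omega$. So some $x_0\in\overline\Omega$ has $\sigma(\{x_0\})\geq S^{n/2}$, which forces $\sigma=S^{n/2}\delta_{x_0}$. This gives the claim on $V$. It also shows that $\nabla u\to0$ in $L^2$ near every $x\neq x_0$, which with \eqref{energy} gives the claim on $|\nabla u|^2$.
\end{proof}

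From now on we work along this subsequence.

\section{Estimates for $u_\e$ away from the blow-up point}\label{s:est}

\subsection{Convergence to the Green function}
Recall that $G(\cdot,x_0)=0$ if $x_0\in\partial\Omega$. The following lemma covers this case too.

\begin{lem}\label{green}
For all $r>0$ and $1\leq t<\infty$ we have $\|f\|_{L^t(\Omega_r)}=o(m)$. Moreover $f/m\rightharpoonup\delta_{x_0}$ as measures on $\overline\Omega$, and
\begin{equation}\label{conv}
w:=\frac um\to G(\cdot,x_0)\quad\mbox{in }C^1_{loc}(\overline\Omega\setminus\{x_0\}).
\end{equation}
\end{lem}

\begin{proof}
We may assume $t>n$. Put $\rho(x)=(|x-x_0|-r/2)_+$ and $z=\rho^{n-2}u$. From $\rho(x)\leq|x-y|+\rho(y)$ and $G(x,y)\leq C|x-y|^{2-n}$ we get
\[
\rho(x)^{n-2}G(x,y)\leq C+C|x-y|^{2-n}\rho(y)^{n-2}.
\]
Multiplying by $f(y)=V(y)u(y)$ and integrating in $y$ yields
\[
z\leq Cm+C\,|x|^{2-n}\ast(Vz)\quad\mbox{in }\Omega.
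\]
Since $z$ vanishes outside $\Omega_{r/2}$, inequality \eqref{newton} and H\"older's inequality give
\[
\|z\|_t\leq Cm+C\|V\|_{L^{n/2}(\Omega_{r/2})}\|z\|_t.
\]
The norm $\|z\|_t$ is finite, so the last term can be absorbed by Lemma \ref{conc}. Therefore
\begin{equation}\label{Lt}
\|u\|_{L^t(\Omega_r)}\leq Cm\quad\mbox{for all }r>0,\ t<\infty.
\end{equation}
Fix $s>\frac n{n-\mu}$. For $x\in\Omega_r$, splitting the integral that defines $K$ gives
\[
K(x)\leq(r/2)^{-\mu}\int_{B_{r/2}}u^q+C\|u^q\|_{L^s(\Omega_{r/2})}\leq C,
\]
by \eqref{energy} and \eqref{Lt}. Using \eqref{Lt} again, $\|f\|_{L^t(\Omega_r)}\leq Cm^{q-1}$. This is $o(m)$, because $m\to0$ and $q\to p>2$. In particular the probability densities $f/m$ converge to $\delta_{x_0}$.

Now $w$ and $\Delta w$ are bounded in $L^t(\Omega_r)$ for every $r$, and $w=0$ on $\partial\Omega$. By Lemma \ref{A2}, $w$ is precompact in $C^1_{loc}(\overline\Omega\setminus\{x_0\})$. To identify the limit, take $x\in\Omega$ and $0<r<|x-x_0|$, and write
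\[
w(x)=\int_{\Omega\cap B_r}G(x,y)\frac{f(y)}m\,dy+\int_{\Omega_r}G(x,y)\frac{f(y)}m\,dy.
\]
The first term tends to $G(x,x_0)$, as $G(x,\cdot)$ is continuous on $\overline\Omega\setminus\{x\}$. The second tends to $0$ by H\"older's inequality.
\end{proof}

\subsection{The global Pohozaev-type identities}
We include the short proofs of the following identities. Theorem \ref{main} needs only the first one in each line.

\begin{lem}\label{poh}
For every $y\in\Omega$, with $G=G(\cdot,y)$,
\begin{align}
\int_{\partial\Omega}(\partial_\nu u)^2\,\nu&=0,&
\int_{\partial\Omega}(\partial_\nu u)^2\,(x-y)\cdot\nu&=\frac{(n-2)\,\e}{q}E_\e,\label{pohu}\\
\int_{\partial\Omega}(\partial_\nu G)^2\,\nu&=-\nabla\phi(y),&
\int_{\partial\Omega}(\partial_\nu G)^2\,(x-y)\cdot\nu&=-(n-2)\phi(y).\label{pohG}
\end{align}
\end{lem}

\begin{proof}
Let $X(x)=e+a(x-y)$ with $e\in\R^n$ and $a\in\R$. A change of variables gives, for small $s$,
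\[
D_\e\big(u(\cdot+sX)\big)=(1+sa)^{-(n-2)p}E_\e.
\]
Since $u^q\in C^1_c(\R^n)$, we may differentiate at $s=0$ and obtain $2\int_\Omega f\,X\cdot\nabla u=-a(n-2)\frac pqE_\e$. On the other hand, $f=-\Delta u$, and integration by parts gives
\[
2\int_\Omega f\,X\cdot\nabla u=-a(n-2)E_\e-\int_{\partial\Omega}(\partial_\nu u)^2X\cdot\nu.
\]
Comparing the two expressions proves \eqref{pohu}.

The functions $(\nabla_x+\nabla_y)H$ and $\big((x-y)\cdot\nabla_x+n-2\big)H$ are harmonic in $x$, and at $x=y$ they equal $\nabla\phi(y)$ and $(n-2)\phi(y)$. Both operators annihilate $|x-y|^{2-n}$, and $G$ and $\nabla_yG$ vanish for $x\in\partial\Omega$. Hence the boundary values of these functions are $(\partial_\nu G)\,\nu$ and $(\partial_\nu G)\,(x-y)\cdot\nu$. Poisson's formula $h(y)=-\int_{\partial\Omega}h\,\partial_\nu G$ for harmonic $h$ now gives \eqref{pohG}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

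\begin{proof}[Proof of Theorem \ref{main}]
By the divergence theorem and \eqref{pohu}, the function $w=u/m$ satisfies
\begin{equation}\label{two}
\int_{\partial\Omega}\partial_\nu w=-1,\qquad\int_{\partial\Omega}(\partial_\nu w)^2\,\nu=0.
\end{equation}
Suppose that $x_0\in\partial\Omega$. Choose $r$ such that $\nu\cdot\nu(x_0)\geq\frac12$ on $\partial\Omega\cap B_r$. The component of the second identity along $\nu(x_0)$ gives
\[
\frac12\int_{\partial\Omega\cap B_r}(\partial_\nu w)^2\leq\int_{\partial\Omega\setminus B_r}(\partial_\nu w)^2.
\]
The right-hand side tends to $0$ by \eqref{conv}, since $G(\cdot,x_0)=0$. So $\partial_\nu w\to0$ in $L^2(\partial\Omega)$, contradicting the first identity. Hence $x_0\in\Omega$.

Part $(a)$ now follows from Lemma \ref{conc} and \eqref{conv}, because $u=mw$ and $m\to0$. Finally, \eqref{pohG}, \eqref{conv} and \eqref{two} give
\[
-\nabla\phi(x_0)=\int_{\partial\Omega}\big(\partial_\nu G(\cdot,x_0)\big)^2\nu=\lim_{\e\to0}\int_{\partial\Omega}(\partial_\nu w)^2\,\nu=0,
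\]
which is $(b)$.
\end{proof}

\section{Proofs of Theorems \ref{rates} and \ref{max}}\label{s:supp}

Let $M=\|u\|_\infty=u(x_\e)$. Since $E_\e=\int_\Omega fu\leq Mm$ and $m\to0$, we have $M\to\infty$. By Theorem \ref{main}$(a)$, $x_\e\to x_0$.

\subsection{Proof of Theorem \ref{rates}}
We first relate $M$ to $m$. This is the only place in the paper where the limiting profile appears.

\begin{lem}\label{Mm}
We have $Mm\to A$.
\end{lem}

\begin{proof}
It suffices to prove this along a further subsequence. Define $\lambda$ by $\lambda^{n+2-\mu}=M^{2q-2}$, and set
\[
v(y)=M^{-1}u(x_\e+y/\lambda),\qquad \tilde K=|y|^{-\mu}\ast v^q,\qquad \tilde V=\tilde Kv^{q-2}=\lambda^{-2}V(x_\e+y/\lambda).
\]
Then $0\leq v\leq v(0)=1$, and $-\Delta v=\tilde Vv$ in the domains $\lambda(\Omega-x_\e)$, which exhaust $\R^n$. With $\kappa=\lambda^{n-2}M^{-2}=M^{-2\e/(p-1)}\leq1$, scaling gives
\[
\|\nabla v\|_2^2=\kappa E_\e,\qquad \|v^q\|_{2^*/p}=\kappa^{1/2}\|u^q\|_{2^*/p}\leq C,\qquad \int\tilde Kv^{q-1}=\kappa Mm.
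\]
The kernel $|y|^{-\mu}$ lies in $L^1+L^{2n/\mu}$, so $\tilde K$ and $\tilde V$ are uniformly bounded. Along a subsequence, $v\to U$ locally uniformly and weakly in $\dot H^1(\R^n)$, with $0\leq U\leq U(0)=1$. Then $v^q\rightharpoonup U^p$ in $L^{2^*/p}$, so $\tilde K\rightharpoonup K_0:=|y|^{-\mu}\ast U^p$ in $L^{2n/\mu}$, and $-\Delta U=K_0U^{p-1}$. Testing with $U$ and using $\|\nabla U\|_2^2\leq\liminf\kappa E_\e\leq E$, we find
\[
\|\nabla U\|_2^2\leq C_{n,\mu}\|U\|_{2^*}^{2p}\leq E^{1-p}\|\nabla U\|_2^{2p}\leq\|\nabla U\|_2^2.
\]
Equality holds throughout. Thus $\|\nabla U\|_2^2=E$, $\kappa\to1$, $v\to U$ strongly in $\dot H^1(\R^n)$, and $U$ is a Sobolev extremal. By Lemma \ref{A1}, $U=(1+b|y|^2)^{-\frac{n-2}2}$ for some $b>0$. The equation at $y=0$ reads
\[
n(n-2)\,b=K_0(0)=b^{-\frac{n-\mu}2}\,\frac{\pi^{n/2}\Gamma(\frac{n-\mu}2)}{\Gamma(n-\frac\mu2)},
\]
and therefore
\begin{equation}\label{Aval}
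\int K_0U^{p-1}=-\int\Delta U=(n-2)\omega_nb^{-\frac{n-2}2}=A.
\end{equation}

It remains to control the tails. We have $\tilde V\rightharpoonup K_0U^{p-2}$ in $L^{n/2}$ and $\limsup\|\tilde V\|_{n/2}\leq S$. The limit has norm at least $S$, because $S\|U\|_{2^*}^2=\int(K_0U^{p-2})U^2$. So the convergence is strong. Let $\frac n{n-2}<t<\infty$. From $v\leq C|y|^{2-n}\ast(\tilde Vv)$ and \eqref{newton} we get
\[
\|v\|_t\leq C_R+C\|\tilde V\|_{L^{n/2}(\{|y|>R\})}\|v\|_t,
\]
with $C$ independent of $R$. For large $R$ the last term can be absorbed. Hence $v$ is bounded in every such $L^t$, and by interpolation with $L^{2^*}$ it converges to $U$ in each of them.

As $p>2$, we can fix $t$ with $\frac n{n-2}<t<(p-1)2^*/p$. For small $\e$ we then have $|v^{q-1}-U^{p-1}|^{2^*/p}\leq v^t+U^t$, and the right-hand side converges in $L^1$. By dominated convergence, $v^{q-1}\to U^{p-1}$ in $L^{2^*/p}$, the dual of $L^{2n/\mu}$. Thus $\kappa Mm=\int\tilde Kv^{q-1}\to A$ by \eqref{Aval}.
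\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Take $y=x_0$ in the second identity of \eqref{pohu} and divide by $m^2$. By \eqref{conv} and \eqref{pohG},
\[
\frac{\e}{m^2}\to\frac{p\,|\phi(x_0)|}{E}.
\]
All three limits follow from this, \eqref{conv} and Lemma \ref{Mm}.
\end{proof}

\subsection{Proof of Theorem \ref{max}}
The competitor is obtained by moving the source $f$ to another point.

\begin{proof}[Proof of Theorem \ref{max}]
Suppose that $\gamma:=\phi(x_0+\tau)-\phi(x_0)>0$ for some point $x_0+\tau\in\Omega$. Put
\[
k(x,y)=H(x+\tau,y+\tau)-H(x,y),
\]
so that $G(x+\tau,y+\tau)=G(x,y)+k(x,y)$ and $k(x_0,x_0)=\gamma$. Fix $r$ so small that $\overline{B_r}$ and $\overline{B_r}+\tau$ lie in $\Omega$, and $k>0$ on $\overline{B_r}\times\overline{B_r}$. Define $\hat u\in H_0^1(\Omega)$ by
\[
\hat u(x)=\int_{B_r}G(x,y+\tau)f(y)\,dy.
\]
For $x\in B_r$ we have $\hat u(x+\tau)=u(x)+mh(x)$, where, by Lemma \ref{green},
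\[
h(x)=\frac1m\int_{B_r}k(x,y)f(y)\,dy-\frac1m\int_{\Omega_r}G(x,y)f(y)\,dy\to k(x,x_0)\quad\mbox{uniformly in }B_r.
\]
In particular $0\leq h\leq C$ for small $\e$. The same lemma gives $u\leq Cm$ in $\Omega_r$, and
\[
\int_{B_r}fu=E_\e+o(m^2),\qquad\int_{B_r}fh=(\gamma+o(1))\,m.
\]
Consequently,
\begin{equation}\label{num}
\|\nabla\hat u\|_2^2=\int_{B_r}f\,(u+mh)=E_\e+(\gamma+o(1))\,m^2.
\end{equation}

Next let $K_r=|x|^{-\mu}\ast(u^q\mathbf 1_{B_r})$, so that $K_r\geq K-Cm^q$ in $\Omega$. Restrict both integrations in $D_\e(\hat u)$ to $B_r+\tau$, use $(u+mh)^q\geq u^q+qmhu^{q-1}$, and discard the nonnegative term that is quadratic in $h$. Since $\int u^q$ and $\int u^{q-1}$ are bounded and $m^q=o(m^2)$, we obtain
\begin{equation}\label{den}
D_\e(\hat u)\geq\int_{B_r}K_r\,(u^q+2qmhu^{q-1})\geq\int_{B_r}f\,(u+2qmh)-Cm^q=E_\e+(2q\gamma+o(1))\,m^2.
\end{equation}
By \eqref{energy}, \eqref{num} and \eqref{den},
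\[
\log\frac{Q_\e(\hat u)}{Q_\e(u)}\leq\big(\gamma-2\gamma+o(1)\big)\frac{m^2}{E}<0
\]
for small $\e$. This contradicts the minimality of $u$.
\end{proof}

\appendix
\section{Technical lemmata}

Apart from elementary properties of the Green function, we have used the following standard results.

\begin{lem}[{\cite[Theorems 4.3 and 8.3]{LL}}]\label{A1}
The inequalities \eqref{ineq} hold. Equality in the first occurs only for $g=c(1+b|x-\xi|^2)^{-(n-2)/2}$ with $c\in\R$, $b>0$, $\xi\in\R^n$, and hence for no nonzero $g\in H^1_0(\Omega)$. Moreover,
\begin{equation}\label{newton}
\big\||x|^{2-n}\ast g\big\|_t\leq C\|g\|_s\qquad\mbox{if}\quad\frac n{n-2}<t<\infty,\quad\frac1s=\frac1t+\frac2n.
\end{equation}
\end{lem}

The explicit form of the extremals enters only in Lemma \ref{Mm}. Theorems \ref{main} and \ref{max} use only that $S$ is not attained in $H^1_0(\Omega)$.

\begin{lem}[{\cite[Theorems 9.11 and 9.13]{GT}} and Morrey's embedding]\label{A2}
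Let $x_0\in\overline\Omega$, $r>0$ and $n<t<\infty$. If $w\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, then
\[
\|w\|_{C^{1,1-n/t}(\overline\Omega\setminus B_{2r})}\leq C\big(\|w\|_{L^t(\Omega_r)}+\|\Delta w\|_{L^t(\Omega_r)}\big),
\]
with $C$ independent of $w$.
\end{lem}

\end{document}
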